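\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\dens}{\overline{\operatorname{dens}}}

\begin{document}
\title[Genericity on submanifolds: a short proof]{Genericity on submanifolds without Ratner's theorems or height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

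\begin{abstract}
H.~Zhang, extending work of Fr\k{a}czek, Shi and Ulcigrai, proved that almost every point of a $C^1$ graph over an expanding horosphere is Birkhoff generic in $SL_d(\bR)\ltimes(\bR^d)^k/SL_d(\bZ)\ltimes(\bZ^d)^k$, provided the graph meets every rational affine obstruction in a null set. We give a short proof of this theorem for all $d\geq2$ and $k\geq1$. It applies to Lipschitz graphs and arbitrary base points. From homogeneous dynamics it uses only the ergodicity of the diagonal flow on the space of lattices and Siegel's mean value formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_t$ be a continuous flow on a locally compact second countable space $X$, with an ergodic invariant probability measure $\mu$. A point $x\in X$ is called \textbf{Birkhoff generic} if
\[
\frac1T\int_0^T f(a_tx)\,dt\xrightarrow{T\to\infty}\int_X f\,d\mu\qquad\text{for every }f\in C_c(X).
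\]
By Birkhoff's theorem, the non-generic points form a $\mu$-null set. In applications the initial point is often confined to a submanifold, which is itself null. This leads to

\begin{question}
On which submanifolds of $X$ is Lebesgue almost every point Birkhoff generic?
\end{question}

Chaika and Eskin \cite{CE} treated the circle of rotations of a translation surface. Their method has three steps. One shows that limits of orbit averages have unipotent invariance, lists the possible limits by a measure classification theorem, and uses Margulis height functions to exclude escape of mass and all candidates but one. Shi \cite{Shi} developed this method on homogeneous spaces. Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} applied it to $C^1$ curves in the space of planar affine lattices. Zhang \cite{Zhang} extended their theorem to lattices in $\bR^d$ with $k$ marked points, and applied it to the hitting time statistics introduced in \cite{DMS}.

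More recently, in the space of lattices, Solan and Wieser \cite{SW} treated non-degenerate analytic curves, and Shah and Yang \cite{SY} treated affine subspaces of horospheres. In \cite{SW} the height functions are replaced by linearization, quantitative non-divergence and a probabilistic lemma on intervals. All of these genericity results on homogeneous spaces depend on Ratner's measure classification \cite{Ratner}.

Here we prove Zhang's theorem using neither Ratner's theorems nor height functions, linearization or quantitative non-divergence.

\subsection{Notations}
Fix integers $d\geq2$, $k\geq1$ and $1\leq r\leq d-1$. Elements of $(\bR^d)^k$ are regarded as $d\times k$ matrices. If $v$ has $d$ rows, then $v^+$ consists of its first $r$ rows and $v^-$ of the remaining ones. We write $\norm{\cdot}$ for the sup norm, $|\cdot|$ for Lebesgue measure or absolute value, and $e(z)=e^{2\pi iz}$.

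Put $G'=SL_d(\bR)$, $\Gamma'=SL_d(\bZ)$ and
\[
G=G'\ltimes(\bR^d)^k,\qquad \Gamma=\Gamma'\ltimes(\bZ^d)^k,\qquad (g,v)(g',v')=(gg',v+gv').
\]
We identify $g\in G'$ with $(g,0)$. Let $\mu_X$ and $\mu_{X'}$ be the invariant probability measures on $X=G/\Gamma$ and $X'=G'/\Gamma'$. A point $(g,v)\Gamma$ amounts to the lattice $\Lambda=g\bZ^d\in X'$ together with the class of $v$ in $(\bR^d/\Lambda)^k$, and we also denote it by $(\Lambda,v)$. Thus $X$ is a torus bundle over $X'$, and $\mu_X$ is the integral over $\mu_{X'}$ of the Haar measures of the fibres. The \emph{singular sets} are
\[
X_m=\{(\Lambda,v)\in X: vm\in\Lambda\},\qquad m\in\bZ^k\setminus\{0\}.
\]

For $t\in\bR$ and $s\in\cM:=Mat_{r\times(d-r)}(\bR)$ let
\[
a_t=\begin{bmatrix}e^{(d-r)t}1_r&0\\0&e^{-rt}1_{d-r}\end{bmatrix},\qquad
u(s)=\begin{bmatrix}1_r&s\\0&1_{d-r}\end{bmatrix},
\]
so that $a_tu(s)a_{-t}=u(e^{dt}s)$. Let $D=\{a_t\}$ and $U=\{u(s)\}$. Let $U^-$ be the transpose of $U$, and let $P\subset G'$ be the block lower triangular group. The product map from $P\times U$ to $G'$ is a diffeomorphism onto an open set. For $p\in P$, the matrix $a_tpa_{-t}$ is obtained by multiplying the lower left block of $p$ by $e^{-dt}$. Genericity always refers to $a_t$ and to $\mu_X$ or $\mu_{X'}$.

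\subsection{Main results}
The theorem to be proved is the following.

\begin{theorem}[{Zhang \cite[Theorem 1.3]{Zhang}}]\label{thm:zhang}
Let $\cU\subset\cM$ be bounded and open, and let $\varphi:\cU\to(\bR^d)^k$ be $C^1$ with $\varphi^-\equiv0$. Suppose that
\begin{equation}\label{eq:null}
\{s\in\cU:\varphi(s)^+m\in s\bZ^{d-r}+\bZ^r\}
\end{equation}
is a null set for each $m\in\bZ^k\setminus\{0\}$. Then $u(s)(Id,\varphi(s))\Gamma$ is Birkhoff generic for a.e.\ $s\in\cU$.
\end{theorem}

It costs nothing to prove it in a more general form.

\begin{theorem}\label{thm:main}
Let $\cU\subset\cM$ be open, let $\varphi:\cU\to(\bR^d)^k$ be locally Lipschitz, and let $M\in G'$. For $m\in\bZ^k\setminus\{0\}$ put
\[
E_m=\Bigl\{s\in\cU:\varphi(s)m\in M^{-1}u(-s)\col{0}{\bR^{d-r}}+\bZ^d\Bigr\}.
\]
Then $u(s)M(Id,\varphi(s))\Gamma$ is Birkhoff generic for a.e.\ $s\in\cU\setminus\bigcup_mE_m$.
\end{theorem}

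If $M=Id$ and $\varphi^-\equiv0$, the vector of $\bR^{d-r}$ in the definition of $E_m$ has to be integral, so $E_m$ is the set \eqref{eq:null}. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:zhang}.

\begin{remark}
Theorem~\ref{thm:main} also contains \cite[Theorem 1.5]{Zhang}, from which the application to hitting times is derived in that paper.
\end{remark}

\subsection{Ingredients of the proof}
Besides textbook measure theory and ergodic theory, we quote two classical results.
\begin{itemize}
\item (Moore \cite{Moore}) The flow $a_t$ is ergodic on $(X',\mu_{X'})$.
\item (Siegel \cite{Siegel}) For every Borel set $B\subset\bR^d\setminus\{0\}$ one has $\int_{X'}\#(\Lambda\cap B)\,d\mu_{X'}(\Lambda)=|B|$.
\end{itemize}

We keep the outline of \cite{CE,FSU,Zhang}, and our proof of unipotent invariance is a condensed form of their second moment argument. Escape of mass is excluded by the well-known genericity in the base $X'$, since the fibres are compact. The two substantial steps are done differently.

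The first is to show that limit measures give no mass to $X_m$. The logarithm of the distance from an orbit to $X_m$ is piecewise linear in time, with slopes $-r$ and $d-r$. It is therefore enough to bound the time during which the orbit is close to $X_m$ and still approaching it. Such an approach is destroyed by most perturbations of $s$ at the appropriate scale. The lemma that gives unipotent invariance then shows that it is rare. This replaces Sections 5--7 of \cite{Zhang}.

The second is to classify the limit measures. In \cite{Zhang} this is deduced from theorems of Ratner and of Mozes \cite{Mozes}. We prove the required special case directly, by combining Siegel's formula with Wiener's lemma on atoms and Mautner's argument. The idea of passing from one nonzero Fourier coefficient to many, and from there to atoms, comes from the study of stationary measures on tori; see Furstenberg \cite{Furstenberg} and Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}. The closest precedent is the work of Kim \cite{Kim}, who used a quantitative form of this idea to prove effective equidistribution of expanding translates of $U$-orbits for $k=1$.

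\subsection{Overview}
Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to three propositions. They are proved in Sections~\ref{sec:rigid}, \ref{sec:unip} and \ref{sec:sing}.

\section{Reductions and proof of Theorem \ref{thm:main}}\label{sec:red}

We begin with two standard facts.

\begin{lemma}\label{lem:stable}
Suppose that $a_tga_{-t}$ converges in $G$ as $t\to\infty$. If $x\in X$ is generic, so is $gx$. The same holds for $G'$ and $X'$.
\end{lemma}

\begin{proof}
Let $g_\infty$ be the limit. For $f\in C_c(X)$, uniform continuity gives $f(a_tgx)-f(g_\infty a_tx)\to0$, and $g_\infty$ preserves $\mu_X$.
\end{proof}

Put $\Lambda_0=M\bZ^d$.

\begin{lemma}\label{lem:base}
For a.e.\ $s\in\cM$, the lattice $u(s)\Lambda_0$ is generic in $X'$.
\end{lemma}

\begin{proof}
By the theorems of Moore and Birkhoff, $g\Lambda_0$ is generic for a.e.\ $g\in G'$. By Fubini's theorem, for a.e.\ $s$ there is $p\in P$ such that $pu(s)\Lambda_0$ is generic. Apply Lemma~\ref{lem:stable} to $p^{-1}$.
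\end{proof}

Let $\psi(s)=(u(s)M\varphi(s))^+$. The point in Theorem~\ref{thm:main} is the translate of
\[
x(s):=\Bigl(u(s)M,\col{\psi(s)}{0}\Bigr)\Gamma
\]
by an element $(Id,v)$ with $v^+=0$. By Lemma~\ref{lem:stable}, it suffices to study $x(s)$. Multiplying the condition that defines $E_m$ by $u(s)M$, we see that
\begin{equation}\label{eq:Em}
s\in E_m\iff\psi(s)m+\lambda^++s\lambda^-=0\ \text{ for some }\lambda\in\Lambda_0.
\end{equation}
The assertion is local in $s$. After multiplying $\psi$ by a smooth cutoff, we may therefore assume that \emph{$\psi$ is defined and Lipschitz on all of $\cM$}, with $E_m$ given by \eqref{eq:Em}.

By a \emph{limit measure} of $s$ we mean a weak* limit of $\frac1T\int_0^T\delta_{a_tx(s)}\,dt$ along some sequence $T\to\infty$. Every limit measure is $D$-invariant.

\begin{proposition}\label{prop:rigid}
Let $\mu$ be a $DU$-invariant probability measure on $X$ which projects to $\mu_{X'}$. If $\mu(X_m)=0$ for all $m\neq0$, then $\mu=\mu_X$.
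\end{proposition}

\begin{proposition}\label{prop:unip}
For a.e.\ $s$, all limit measures of $s$ are $U$-invariant.
\end{proposition}

\begin{proposition}\label{prop:sing}
Let $m\in\bZ^k\setminus\{0\}$. For a.e.\ $s\notin E_m$, all limit measures of $s$ vanish on $X_m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost every $s\notin\bigcup_mE_m$ satisfies the conclusions of Lemma~\ref{lem:base}, of Proposition~\ref{prop:unip}, and of Proposition~\ref{prop:sing} for all $m$. Let $\mu$ be a limit measure of such an $s$. The map $X\to X'$ is proper, so $\mu$ projects to $\mu_{X'}$. In particular $\mu$ is a probability measure, and Proposition~\ref{prop:rigid} gives $\mu=\mu_X$. As this holds for every limit measure, $x(s)$ is generic.
\end{proof}

\section{Invariant measures}\label{sec:rigid}

In this section we prove Proposition~\ref{prop:rigid}. The main point is that $\mu$ is $G'$-invariant, which we show by adding one marked point at a time.

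\subsection{Fourier coefficients along the fibres}
Let $Y$ be the space defined like $X$ with $k-1$ in place of $k$, so that $Y=X'$ if $k=1$. Write $\Lambda_y$ for the lattice underlying $y\in Y$. Forgetting the last column of $v$ gives a map $X\to Y$ with fibres $\bR^d/\Lambda_y$. Fix a $G'$-invariant probability measure $\nu$ on $Y$. It necessarily projects to $\mu_{X'}$.

Let $\cS$ be the space of signed measures $\sigma=\int_Y\sigma_y\,d\nu(y)$ on $X$, where the $\sigma_y$ are signed measures on $\bR^d/\Lambda_y$ of uniformly bounded total variation. The group $G'$ acts on $\cS$ by push-forward, and $(g\sigma)_{gy}=g\sigma_y$. Hence the quantity
\[
\cA(\sigma)=\int_Y\sum_{\xi\in\bR^d/\Lambda_y}\sigma_y(\{\xi\})^2\,d\nu(y)
\]
satisfies $\cA(g\sigma)=\cA(\sigma)$.

Frequencies are written as row vectors, and $\Lambda^*=\{w:w\Lambda\subset\bZ\}$. The space
\[
\widehat Y=\{(y,w):y\in Y,\ w\in\Lambda_y^*\setminus\{0\}\}
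\]
is a covering of $Y$. Let $\widehat\nu$ be the Radon measure on $\widehat Y$ obtained from $\nu$ and counting measure in $w$. It is invariant under the action $g(y,w)=(gy,wg^{-1})$. Duality of lattices preserves $\mu_{X'}$, so by Siegel's formula the map $(y,w)\mapsto w$ sends $\widehat\nu$ to Lebesgue measure.

For $\sigma\in\cS$ put $\widehat\sigma(y,w)=\int e(w\xi)\,d\sigma_y(\xi)$. This function is bounded. Hence there is a bounded function $\rho_\sigma\geq0$ on $\bR^d$ such that
\[
\int_B\rho_\sigma(w)\,dw=\int_{\{w\in B\}}|\widehat\sigma|^2\,d\widehat\nu\qquad\text{for all Borel sets }B.
\]

\begin{lemma}\label{lem:rho}
Let $\sigma\in\cS$, and let $B\subset\bR^d$ be a closed cube of volume one.
\begin{enumerate}
\item For each $g\in G'$ we have $\rho_{g\sigma}(w)=\rho_\sigma(wg)$ for a.e.\ $w$.
\item $\int_B\rho_{g\sigma-\sigma}(w)\,dw\to0$ as $g\to Id$.
\item $\int_B\rho_\sigma(Rw)\,dw\to\cA(\sigma)$ as $R\to\infty$.
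\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\widehat{g\sigma}=\widehat\sigma\circ g^{-1}$ and the invariance of $\widehat\nu$.

(2) Let $B'$ be a compact neighbourhood of $B$, and let $f=\widehat\sigma\,1_{\{w\in B'\}}\in L^2(\widehat\nu)$. For $g$ near $Id$ the integral is at most $\norm{f\circ g^{-1}-f}_{L^2}^2$. This tends to $0$, as one sees by approximating $f$ by functions in $C_c(\widehat Y)$.

(3) This is Wiener's lemma, integrated over $Y$. For $\xi\in\bR^d/\Lambda_y$ put
\[
K_R(y,\xi)=R^{-d}\sum_{0\neq w\in\Lambda_y^*\cap RB}e(w\xi).
\]
Then $\int_B\rho_\sigma(Rw)\,dw=\int_YW_R\,d\nu$, where
\[
W_R(y)=\iint K_R(y,\xi-\xi')\,d\sigma_y(\xi)\,d\sigma_y(\xi').
\]
Fix $y$. We have $|K_R(y,\xi)|\leq K_R(y,0)\to1$. If $\xi\neq0$, choose $w_0\in\Lambda_y^*$ with $e(w_0\xi)\neq1$. Shifting the summation variable by $w_0$ changes only $O(R^{d-1})$ terms, so $K_R(y,\xi)\to0$. Therefore $W_R(y)\to\sum_\xi\sigma_y(\{\xi\})^2$.

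Finally, $0\leq W_R(y)\leq CK_R(y,0)$ for a constant $C$. These majorants converge pointwise to $C$, and by Siegel's formula they all have integral $C$. The generalized dominated convergence theorem gives $\int W_R\,d\nu\to\cA(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $\sigma\in\cS$ be $DU$-invariant.
\begin{enumerate}
\item If a.e.\ $\sigma_y$ has no atoms, then a.e.\ $\sigma_y$ is a multiple of Haar measure.
\item If a.e.\ $\sigma_y$ is purely atomic, then $\sigma$ is $G'$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=(\alpha,\beta)\in\bR^r\times\bR^{d-r}$. With $R=e^{(d-r)t}$ we have
\begin{equation}\label{eq:dual}
wa_tu(s)=R\,(\alpha,\ e^{-dt}\beta+\alpha s).
\end{equation}

(1) By Lemma~\ref{lem:rho}(1), $\rho_\sigma$ is a.e.\ invariant under each of the maps \eqref{eq:dual}. For $\alpha\neq0$ the linear map $s\mapsto\alpha s$ is onto. Taking $t=0$ and using Fubini's theorem, we find that $\rho_\sigma$ agrees a.e.\ with a function of $\alpha$ alone. Taking $s=0$, we then get $\rho_\sigma(Rw)=\rho_\sigma(w)$ a.e., for each $R>0$. Now Lemma~\ref{lem:rho}(3) gives $\int_B\rho_\sigma=\cA(\sigma)=0$ for every unit cube $B$. So all nontrivial Fourier coefficients of a.e.\ $\sigma_y$ vanish.

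(2) We first show that
\begin{equation}\label{eq:cont}
\cA(g\sigma-\sigma)\to0\qquad\text{as }g\to Id.
\end{equation}
Take $B=[1,2]^r\times[0,1]^{d-r}$ and $t\geq0$. For $z\in[-1,1]^{d-r}$, let $s_z\in\cM$ have first row $z$ and all other rows zero. If $(\alpha,\beta)\in B$, the map
\[
z\mapsto e^{-dt}\beta+\alpha s_z=e^{-dt}\beta+\alpha_1z
\]
has Jacobian at most $2^{d-r}$, and its image contains $[0,1]^{d-r}$. By \eqref{eq:dual}, every Borel function $\rho\geq0$ therefore satisfies
\begin{equation}\label{eq:cover}
\int_B\rho(Rw)\,dw\leq2^{d-r}\int_{[-1,1]^{d-r}}\int_B\rho\bigl(wa_tu(s_z)\bigr)\,dw\,dz.
\end{equation}

We apply this to $\rho=\rho_{g\sigma-\sigma}$. For $g$ near $Id$ we can write $u(s_z)gu(-s_z)\in pU$ with $p\in P$, where $p\to Id$ as $g\to Id$, uniformly in $z$. Since $\sigma$ is $DU$-invariant,
\[
a_tu(s_z)(g\sigma-\sigma)=p_t\sigma-\sigma,\qquad\text{where }p_t=a_tpa_{-t}.
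\]
By Lemma~\ref{lem:rho}(1), the inner integral on the right of \eqref{eq:cover} equals $\int_B\rho_{p_t\sigma-\sigma}$. As $\norm{p_t-Id}\leq\norm{p-Id}$, Lemma~\ref{lem:rho}(2) shows that this integral tends to $0$ as $g\to Id$, uniformly in $z$ and $t\geq0$. Letting $t\to\infty$ in \eqref{eq:cover} and using Lemma~\ref{lem:rho}(3), we obtain \eqref{eq:cont}.

We conclude by Mautner's argument. If $g\in U^-$, then $a_tga_{-t}\to Id$, so
\[
\cA(g\sigma-\sigma)=\cA\bigl(a_t(g\sigma-\sigma)\bigr)=\cA(a_tga_{-t}\sigma-\sigma)\xrightarrow{t\to\infty}0.
\]
The fibre measures of $g\sigma-\sigma$ are purely atomic, hence $g\sigma=\sigma$. The groups $U$ and $U^-$ generate $G'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

\begin{lemma}\label{lem:Ginv}
For every $k\geq0$, a $DU$-invariant probability measure $\mu$ on $X$ which projects to $\mu_{X'}$ is $G'$-invariant.
\end{lemma}

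\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By induction, the projection $\nu$ of $\mu$ to $Y$ is $G'$-invariant. Splitting the conditional measures of $\mu$ over $Y$ into their atomic and non-atomic parts gives $\mu=\mu^a+\mu^c$ in $\cS$. This splitting commutes with the action of $G'$, so both parts are $DU$-invariant.

By Lemma~\ref{lem:dichotomy}(2), $\mu^a$ is $G'$-invariant. The projection of $\mu^c$ to $Y$ is $\nu$ minus that of $\mu^a$, so it is $G'$-invariant too. By Lemma~\ref{lem:dichotomy}(1), $\mu^c$ is the integral of the Haar measures of the fibres over this projection. Hence $\mu^c$ is $G'$-invariant.
\end{proof}

It remains to consider $\Gamma'$-invariant measures on a torus. The following lemma is known; for $k=1$ compare Burger \cite{Burger}.

\begin{lemma}\label{lem:torus}
Let $\theta$ be a $\Gamma'$-invariant probability measure on $(\bR^d/\bZ^d)^k$ such that $\theta\{v:vm=0\}=0$ for all $m\in\bZ^k\setminus\{0\}$. Then $\theta$ is Haar measure.
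\end{lemma}

\begin{proof}
For $i\neq j$, let $\gamma_{ij}\in\Gamma'$ be the matrix that adds row $j$ to row $i$. Fix $m\neq0$ and $j$, and let $Z=\{v:(vm)_j=0\}$. By Poincar\'e recurrence for $\gamma_{ji}$, for a.e.\ $v\in Z$ there is $n\geq1$ with $\gamma_{ji}^nv\in Z$, that is, with $n(vm)_i=0$. This holds for all $i\neq j$, so a.e.\ $v\in Z$ satisfies $v(nm)=0$ for some $n\geq1$. Hence $\theta(Z)=0$.

A nontrivial character has the form $\chi(v)=e\bigl(\sum_{i=1}^d(vm_i)_i\bigr)$, with $m_1,\dots,m_d\in\bZ^k$ not all zero. Choose $i$ with $m_i\neq0$, and any $j\neq i$. Invariance under the powers of $\gamma_{ij}$ gives
\[
\int\chi\,d\theta=\int\chi(v)\,\frac1N\sum_{n=1}^Ne\bigl(n(vm_i)_j\bigr)\,d\theta(v).
\]
Since $(vm_i)_j\neq0$ for $\theta$-a.e.\ $v$, the right side tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Disintegrate $\mu=\int\mu_\Lambda\,d\mu_{X'}(\Lambda)$. For $g\in G'$ put $\theta_g=g^{-1}\mu_{g\bZ^d}$, a measure on $(\bR^d/\bZ^d)^k$. By Lemma~\ref{lem:Ginv}, for each $h\in G'$ we have $\theta_{hg}=\theta_g$ for a.e.\ $g$. By Fubini's theorem, $\theta_g$ is a.e.\ equal to a single measure $\theta$. This measure is $\Gamma'$-invariant because $\theta_{g\gamma}=\gamma^{-1}\theta_g$, and $\theta\{vm=0\}=\mu(X_m)=0$. By Lemma~\ref{lem:torus} it is Haar measure, so $\mu=\mu_X$.
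\end{proof}

\section{Unipotent invariance}\label{sec:unip}

The next lemma isolates the argument of \cite[Proposition 3.1]{CE}, which is also used in \cite{FSU,Zhang}. We state it for arbitrary functions of $s$, because we need it again in Section~\ref{sec:sing}.

\begin{lemma}\label{lem:shift}
Let $F_t(s)$ be a bounded real Borel function of $(t,s)\in[0,\infty)\times\cM$, such that $F_t$ is Lipschitz with constant $O(e^{dt})$. Let $\omega$ be a compactly supported probability measure on $\cM$, and put
\[
\Delta_t(s)=\int F_t(s+e^{-dt}h)\,d\omega(h)-F_t(s).
\]
Then $\frac1T\int_0^T\Delta_t(s)\,dt\to0$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
Let $0\leq\chi\in C_c^1(\cM)$. The function $H_t=\chi\Delta_t$ has Lipschitz constant $O(e^{dt})$ and is supported in a fixed compact set. For $l\geq t\geq0$, a change of variable gives
\begin{align*}
\int\chi\Delta_t\Delta_l\,ds&=\iint\bigl(H_t(s-e^{-dl}h)-H_t(s)\bigr)F_l(s)\,ds\,d\omega(h)\\
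&=O(e^{-d(l-t)}).
\end{align*}
Consequently $\int\chi(s)\bigl(\frac1T\int_0^T\Delta_t(s)\,dt\bigr)^2ds=O(1/T)$. This is summable along $T=n^2$, so along these times the averages tend to $0$ a.e.\ on $\{\chi>0\}$. Since $\Delta_t$ is bounded and $(n+1)^2/n^2\to1$, the same holds as $T\to\infty$. As $\chi$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unip}]
For $t\geq0$ and $s,h\in\cM$ we have
\[
a_tx(s+e^{-dt}h)=\Bigl(u(h),\col{\zeta}{0}\Bigr)a_tx(s),
\]
where $\zeta=e^{(d-r)t}\bigl(\psi(s+e^{-dt}h)-\psi(s)\bigr)=O(e^{-rt}\norm h)$. Let $f\in C_c^\infty(X)$ and $F_t(s)=f(a_tx(s))$. The derivatives of $f$ along the action of $G$ are bounded. Hence $F_t$ has Lipschitz constant $O(e^{dt})$, and
\[
F_t(s+e^{-dt}h)=f(u(h)a_tx(s))+O(e^{-rt}\norm h).
\]
By Lemma~\ref{lem:shift} with $\omega=\delta_h$, for a.e.\ $s$ every limit measure $\mu$ of $s$ satisfies $\int f\circ u(h)\,d\mu=\int f\,d\mu$. It remains to let $f$ and $h$ run through countable dense sets.
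\end{proof}

\section{Proof of Proposition \ref{prop:sing}}\label{sec:sing}

Fix $m\in\bZ^k\setminus\{0\}$, and let $L>0$ be a Lipschitz constant of $s\mapsto\psi(s)m$. For $\lambda\in\Lambda_0$ put
\[
\ell_\lambda(s)=\psi(s)m+\lambda^++s\lambda^-,\qquad
\xi_\lambda(t,s)=\col{e^{(d-r)t}\ell_\lambda(s)}{e^{-rt}\lambda^-}.
\]
If $a_tx(s)=(\Lambda,v)$, then $\Lambda=a_tu(s)\Lambda_0$, and the vectors $\xi_\lambda(t,s)$ are the points of the affine lattice $vm+\Lambda$. We compare the two quantities
\begin{align*}
\eta_t(s)&=\min_{\lambda\in\Lambda_0}\norm{\xi_\lambda(t,s)},\\
\kappa_t(s)&=\inf\Bigl\{e^{dt}\frac{\norm{\ell_\lambda(s)}}{\norm{\lambda^-}}:\lambda\in\Lambda_0,\ 2L<\norm{\lambda^-}\leq e^{rt}\Bigr\},
\end{align*}
with $\inf\emptyset=\infty$. The first measures the distance from $a_tx(s)$ to $X_m$. The second is small when a vector $\xi_\lambda$ in the indicated range makes a small angle with the subspace contracted by $a_t$. For $S\subset[0,\infty)$ write
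\[
\dens\,S=\limsup_{T\to\infty}\frac{|S\cap[0,T]|}{T}.
\]

\begin{lemma}\label{lem:angle}
For a.e.\ $s$ we have $\lim_{\delta\to0}\dens\{t:\kappa_t(s)\leq\delta\}=0$.
\end{lemma}

\begin{proof}
If $\norm{\lambda^-}>2L$, the map $f_\lambda=\ell_\lambda/\norm{\lambda^-}$ has two properties.
\begin{itemize}
\item[(a)] It is Lipschitz with constant $d-r+\frac12\leq d$.
\item[(b)] Choose $j$ with $|\lambda^-_j|=\norm{\lambda^-}$. Changing the entry $s_{1j}$ by $\tau$ changes the first coordinate of $f_\lambda(s)$ by at least $|\tau|/2$.
\end{itemize}
Fix $0<\delta\leq\frac12$. Let $\phi$ be equal to $1$ on $[0,\delta]$, equal to $0$ on $[2\delta,\infty]$, and linear in between. By (a), the functions $F_t=\phi\circ\kappa_t$ satisfy the hypotheses of Lemma~\ref{lem:shift}. We take $\omega$ to be Lebesgue measure on the cube $Q\subset\cM$ of matrices with entries in $[0,1]$.

Fix $s$ and $t$. If $h\in Q$ and $F_t(s+e^{-dt}h)\neq0$, then $h$ lies in one of the sets
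\[
Q_\lambda=\{h\in Q:e^{dt}\norm{f_\lambda(s+e^{-dt}h)}<2\delta\},\qquad 2L<\norm{\lambda^-}\leq e^{rt}.
\]
By (b) and Fubini's theorem, $|Q_\lambda|\leq8\delta$. If $Q_\lambda\neq\emptyset$, then (a) gives $e^{dt}\norm{f_\lambda(s)}\leq d+1$, and so $\norm{\xi_\lambda(t,s)}\leq d+1$. Taking differences of these vectors, we see that at most $N(a_tu(s)\Lambda_0)$ of the sets $Q_\lambda$ are nonempty, where $N(\Lambda)=\#\{\xi\in\Lambda:\norm\xi\leq2d+2\}$. Thus
\[
\int_QF_t(s+e^{-dt}h)\,dh\leq\min\{1,\ 8\delta N(a_tu(s)\Lambda_0)\}.
\]

By Lemma~\ref{lem:shift}, for a.e.\ $s$ the following holds for all $\delta\in\{\frac12,\frac13,\dots\}$ and all compact $K\subset X'$:
\[
\dens\{t:\kappa_t(s)\leq\delta\}\leq8\delta\sup_KN+\dens\{t:a_tu(s)\Lambda_0\notin K\}.
\]
By Lemma~\ref{lem:base}, for a.e.\ $s$ the last term can be made arbitrarily small by the choice of $K$. Since $N$ is bounded on $K$, the lemma follows on letting $\delta\to0$.
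\end{proof}

\begin{lemma}\label{lem:slope}
For every $s\notin E_m$ and $\tau>0$,
\[
\dens\{t:\eta_t(s)<e^{-r\tau}\}\leq d\cdot\dens\{t:\kappa_t(s)\leq e^{-d\tau}\}.
\]
\end{lemma}

\begin{proof}
We omit $s$ from the notation. By \eqref{eq:Em}, no $\ell_\lambda$ vanishes. On a bounded time interval, only finitely many $\lambda$ can attain the minimum that defines $\eta_t$. Hence $\log\eta_t$ is continuous and piecewise linear in $t$, with slopes $d-r$ and $-r$.

Up to finitely many points, split $\{t\in[0,T]:\eta_t<e^{-r\tau}\}$ into the set $S_T^\uparrow$ where the slope is $d-r$ and the set $S_T^\downarrow$ where it is $-r$. Integrating the derivative of $\min\{0,\,r\tau+\log\eta_t\}$ over $[0,T]$ gives
\[
(d-r)|S_T^\uparrow|-r|S_T^\downarrow|\leq|\log\eta_0|.
\]
Therefore
\begin{equation}\label{eq:updown}
|S_T^\uparrow|+|S_T^\downarrow|\leq d\,|S_T^\downarrow|+|\log\eta_0|.
\end{equation}

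If $t\in S_T^\downarrow$, then the norm of some shortest vector $\xi_\lambda$ is attained in its last $d-r$ coordinates. For this $\lambda$,
\begin{equation}\label{eq:down}
\norm{\ell_\lambda}\leq e^{-dt}\norm{\lambda^-}\qquad\text{and}\qquad\norm{\lambda^-}<e^{r(t-\tau)}.
\end{equation}
The vectors $(\ell_\lambda,\lambda^-)$ form a translate of a lattice and no $\ell_\lambda$ vanishes, so $\inf\{\norm{\ell_\lambda}:\norm{\lambda^-}\leq2L\}>0$. Thus there is $t_0\geq\tau$, independent of $T$, such that \eqref{eq:down} forces $\norm{\lambda^-}>2L$ whenever $t\geq t_0$. In that case $\lambda$ occurs in the infimum defining $\kappa_{t-\tau}$, and \eqref{eq:down} gives $\kappa_{t-\tau}\leq e^{-d\tau}$. Hence
\[
|S_T^\downarrow|\leq t_0+|\{t\in[0,T]:\kappa_t\leq e^{-d\tau}\}|.
\]
Together with \eqref{eq:updown}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
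Let $O_\tau$ be the set of $(\Lambda,v)\in X$ such that $vm+\Lambda$ contains a vector of norm less than $e^{-r\tau}$. It is an open neighbourhood of $X_m$. So every limit measure $\mu$ of $s$ satisfies
\[
\mu(X_m)\leq\mu(O_\tau)\leq\dens\{t:\eta_t(s)<e^{-r\tau}\}.
\]
By Lemmas~\ref{lem:angle} and \ref{lem:slope}, for a.e.\ $s\notin E_m$ the right side tends to $0$ as $\tau\to\infty$.
\end{proof}

\end{document}
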